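\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\spl}{\langle}
\newcommand{\spr}{\rangle}
\newcommand{\setR}{\mathbb{R}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spn}{span}

\title[Gravity modes and the Cowling approximation]{Gravity modes of self-gravitating stars:
existence, asymptotics and the error of the Cowling approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q85, 35P20, 34L20, 47A55.}
\keywords{Stellar oscillations, Euler--Poisson equations, g-modes, Cowling approximation.}

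\begin{document}
\begin{abstract}
In [Cowling, Mon.\ Not.\ R.\ Astron.\ Soc.\ 101, 367--375 (1941)] the non-radial oscillations of a gaseous star were
divided into pressure modes, whose frequencies tend to infinity, and gravity modes, whose frequencies tend to zero.
The argument neglects the perturbation of the gravitational potential. For the full linearized Euler--Poisson
equations, gravity modes were obtained in [Makino, Kyoto J.\ Math.\ 63, 353--420 (2023)] for strictly stably
stratified stars in which the effect of this perturbation is small.

We remove both restrictions. For a star with a physical vacuum boundary and every degree $\ell\geq1$, a stably
stratified layer produces infinitely many positive eigenvalues tending to zero, and an unstably stratified layer
produces infinitely many negative ones. Both sequences obey the classical asymptotic law for the periods.

We also bound the error of Cowling's approximation for all modes at once. If $\ell\geq2$ and the mean density does not
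increase outwards, the inverse of every non-zero eigenvalue changes by at most $\kappa_\ell R^3/(GM)$, where
$\kappa_2=3/4$ and $\kappa_\ell=3/(\ell(\ell+1))$ for $\ell\geq3$. The proofs use a Schur complement on the
divergence-free displacements and an exact formula for the difference of the two inverse operators.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
Asteroseismology infers the interior structure of a star from the frequencies of its small oscillations
\cite{LedouxWalraven,SmeyersVanHoolst}. The underlying eigenvalue problem is non-local, it is not elliptic, and its
coefficients degenerate at the surface. The basic questions about it concern
\begin{itemize}
 \item the essential spectrum,
 \item the existence of eigenvalues near zero (g-modes) and near infinity (p-modes),
 \item the asymptotic behavior of these eigenvalues,
 \item and the accuracy of the simplified equations by which they are usually analyzed.
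\end{itemize}
Consider a spherical equilibrium with radius $R$, mass $M$, density $\rho$, sound speed $c$ and gravitational
acceleration $g$. An adiabatic oscillation with displacement $\xi$ and squared frequency $\lambda$ solves
\begin{subequations}\label{eq:EVP}
\begin{align}
\rho^{-1}(\nabla\delta p+g\,\delta\rho\,e_r)+\nabla\delta\Phi&=\lambda\xi &&\text{for }|x|<R,\label{eq:EVPa}\\
\Delta\delta\Phi&=4\pi G\,\delta\rho &&\text{in }\setR^3,\label{eq:EVPb}
\end{align}
\end{subequations}
where $\delta\rho=-\div(\rho\xi)$, $\delta p=\rho(g\,\xi\cdot e_r-c^2\div\xi)$, and $\delta\Phi$ vanishes at
infinity. We fix the degree $\ell\geq1$ of the spherical harmonics and put $L:=\sqrt{\ell(\ell+1)}$. The
stratification is measured by the squared buoyancy frequency
\begin{align*}
N^2:=-g\,(\rho'/\rho+g/c^2),
\end{align*}
which can have either sign.

Cowling \cite{Cowling} omitted $\delta\Phi$ from \eqref{eq:EVPa}, which reduces the radial equations from fourth to
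second order. For the reduced problem Tassoul \cite{Tassoul} derived asymptotic expansions. For $N^2>0$ their leading
term states that the period of the $n$-th g-mode is
\begin{align}\label{eq:Tassoul}
\Pi_n\sim \frac{2\pi^2n}{L}\Big(\int_0^R\frac Nr\dd r\Big)^{-1}.
\end{align}
Formal expansions for the full problem can be found in \cite{SmeyersVanHoolst}. The rigorous theory of \eqref{eq:EVP}
includes work on completeness \cite{Eisenfeld}, on the operator and its essential spectrum for polytropic models
\cite{BeyerSchmidt,ILLT,IST}, on barotropic stars, which have no g-modes \cite{JangMakino}, and on stability
\cite{LinWangZhu}. Closest to our subject is the work of Makino \cite{Makino}. He proved that p-modes exist, and that
g-modes exist if $\inf N^2/r^2>0$ and the equilibrium satisfies further conditions which make the effect of
$\delta\Phi$ small. Winfield \cite{Winfield} studied the Cowling approximation in asymptotic regimes such as high
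degree and high frequency. To our knowledge, the existence of g-modes for a general equilibrium has remained open,
and so has the validity of \eqref{eq:Tassoul} for the full problem.

We settle both questions, with no condition on the sign of $N^2$ and no smallness condition (see
Proposition~\ref{prop:main}). Our assumptions admit all equilibria of \cite{Makino}. They also admit all Lane--Emden
polytropes of index between $0$ and $5$, for which $N^2$ is in general unbounded.

Our second result compares each eigenvalue $\lambda\neq0$ of \eqref{eq:EVP} with its counterpart $\lambda^C$ in the
Cowling approximation. If $\ell\geq2$ and the mean density does not increase outwards, then
\begin{align}\label{eq:universal}
0\leq\frac1\lambda-\frac1{\lambda^C}\leq\kappa_\ell\,\frac{R^3}{GM},\qquad
\kappa_2:=\frac34,\qquad\kappa_\ell:=\frac3{\ell(\ell+1)}\quad(\ell\geq3).
\end{align}
If $\ell\geq2$ and $N^2\geq0$, then also
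\begin{align}\label{eq:ratio}
\frac{2\ell-2}{2\ell+1}\leq\frac{\lambda}{\lambda^C}\leq1.
\end{align}
These bounds hold for modes of every order and do not depend on the interior structure of the star.

Section~\ref{sec:setting} contains the assumptions, the function spaces and a counting lemma for singular
Sturm--Liouville forms. In Section~\ref{sec:evp} we define the operator, write it in block form and determine its
essential spectrum (Theorem~\ref{thm:basic}). The g-modes are counted in Section~\ref{sec:zero}
(Theorem~\ref{thm:gmodes}) and the p-modes in Section~\ref{sec:infinity} (Theorem~\ref{thm:pmodes}).
Section~\ref{sec:cowling} proves \eqref{eq:universal} and \eqref{eq:ratio} (Theorem~\ref{thm:cowling}) and a
substitute for $\ell=1$ (Theorem~\ref{thm:dipole}). Section~\ref{sec:conclusion} states the combined result and
discusses the assumptions and the constants.

\section{General setting}\label{sec:setting}

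\subsection{Notation}
Scalar products are linear in the first argument. The essential spectrum $\sigma_{\mathrm{ess}}(A)$ of a selfadjoint
operator $A$ is the set of all $\lambda$ for which $A-\lambda$ is not Fredholm. Eigenvalues are always counted with
multiplicity. We put $x_\pm:=\max(\pm x,0)$. We write $x\lesssim y$ if $x$ is at most a constant times $y$, and
$x\asymp y$ if $x\lesssim y\lesssim x$. The constants may depend on $\ell$ and on the coefficients. By $H^1_c$ we
denote the $H^1$-functions with compact support in $(0,R)$.

We use Hardy's inequality \cite{OpicKufner} in the form
\begin{align}\label{eq:Hardy}
\int_0^\eta t^\gamma|u|^2\dd t\leq\frac4{(\gamma+1)^2}\int_0^\eta t^{\gamma+2}|u'|^2\dd t.
\end{align}
It holds for locally absolutely continuous $u$ on $(0,\eta]$ if either $\gamma>-1$ and $u(\eta)=0$, or $\gamma<-1$
and $u(0+)=0$.

\subsection{Assumptions on the equilibrium}
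\begin{assumption}[Physical vacuum]\label{ass:star}
The function $\rho$ is locally Lipschitz on $[0,R)$, the function $c>0$ is measurable, and there is $\nu>0$ such that
almost everywhere in $(0,R)$
\begin{align*}
\rho\asymp(R-r)^\nu,\qquad|\rho'|\lesssim r(R-r)^{\nu-1},\qquad c^2\asymp R-r.
\end{align*}
\end{assumption}
This assumption is in force throughout. Extended by zero, $\rho$ is absolutely continuous on $[0,\infty)$. For $r>0$
the mean density and the gravitational acceleration are
\begin{align*}
\bar\rho(r):=\frac3{r^3}\int_0^r\rho(s)s^2\dd s,\qquad g(r):=\frac{4\pi G}3\,\bar\rho(r)\,r.
\end{align*}
Thus $g'=4\pi G\rho-2g/r$, the function $rg'/g$ is bounded on $(0,\infty)$, and $g\asymp r$ on $(0,R)$. We put
\begin{align}\label{eq:mu}
\omega_*^2:=\frac{GM}{R^3}=\frac{4\pi G}3\bar\rho(R),\qquad
\mu:=-\frac{c^2\rho'}{\rho g}=1+\frac{c^2N^2}{g^2}.
\end{align}
Assumption~\ref{ass:star} gives $\mu\in L^\infty(0,R)$, and hence $|N^2|\lesssim g^2/c^2$. The next assumption is
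needed only for the explicit constant in \eqref{eq:universal}.

\begin{assumption}[Mean density]\label{ass:mean}
The function $\bar\rho$ is non-increasing.
\end{assumption}
Since $\bar\rho'=3(\rho-\bar\rho)/r$, this is equivalent to $\rho\leq\bar\rho$. It holds if $\rho'\leq0$.

\subsection{Function spaces}
Let $Y:=L^2((0,R);\rho r^2\dd r)$ and $X:=Y\times Y$. We omit the subscripts of the norms and scalar products of these
two spaces. A pair $\xi=(a,b)\in X$ represents the field $a\,\mathsf Y e_r+L^{-1}b\,\nabla_{\mathbb S^2}\mathsf Y$,
where $\mathsf Y$ is a normalized spherical harmonic of degree $\ell$. (Toroidal fields solve \eqref{eq:EVP} with
$\lambda=0$ and are left out.) Accordingly,
\begin{align*}
\div\xi:=a'+\frac{2a-Lb}r,\qquad\nabla\phi:=\Big(\phi',\frac{L\phi}r\Big),\qquad e_r:=(1,0).
\end{align*}
We define
\begin{align*}
D:=\{\xi\in X\colon a\in H^1_{\mathrm{loc}}(0,R),\ c\div\xi\in Y\},\qquad
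T\xi:=c\div\xi,\qquad J\xi:=\frac{ga}c.
\end{align*}
The operator $T\colon D\subset X\to Y$ is closed and densely defined. We equip $D$ with the graph norm $\|\cdot\|_D$.

\begin{lemma}\label{lem:density}
For $\xi=(a,b)\in D$ we have $\|a/c\|\lesssim\|\xi\|_D$. In particular $J\colon D\to Y$ is bounded. The space
$C_0^\infty(0,R)^2$ is dense in $D$.
\end{lemma}
\begin{proof}
Let $\zeta$ be smooth, zero on $(0,R/2)$ and one near $R$. Then $\|c(\zeta a)'\|\lesssim\|\xi\|_D$. So
\eqref{eq:Hardy} with $t=R-r$ and $\gamma=\nu-1$ gives $\|\zeta a/c\|\lesssim\|\xi\|_D$. On the support of $1-\zeta$
the function $1/c$ is bounded. This proves the estimate.

Let $\chi_\varepsilon$ be continuous, zero on $(0,\varepsilon)\cup(R-\varepsilon,R)$, one on
$(2\varepsilon,R-2\varepsilon)$ and linear in between. Put
\begin{align*}
\xi_\varepsilon:=\chi_\varepsilon\xi+\big(0,\ 1_{(0,R/2)}\,r\chi_\varepsilon'a/L\big),\quad\text{so that}\quad
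\div\xi_\varepsilon=\chi_\varepsilon\div\xi+1_{(R/2,R)}\,\chi_\varepsilon'a.
\end{align*}
We have $|r\chi_\varepsilon'|\leq2$ on $(0,R/2)$ and $c|\chi_\varepsilon'|\lesssim1/c$ on $(R/2,R)$. Hence
$\xi_\varepsilon\to\xi$ in $D$ by dominated convergence. It remains to mollify $\xi_\varepsilon$.
\end{proof}

The space of gravitational potentials is the Hilbert space $Z$ of all $\phi\in H^1_{\mathrm{loc}}(0,\infty)$ with
\begin{align*}
\|\phi\|_Z^2:=\frac1{4\pi G}\int_0^\infty\big(r^2|\phi'|^2+L^2|\phi|^2\big)\dd r<\infty.
\end{align*}
Cut-off functions $\chi$ with $|r\chi'|\leq2$ show that the functions with compact support in $(0,\infty)$ are dense
in $Z$. Integration by parts gives
\begin{align}\label{eq:kernel}
\phi(r)=\spl\phi,\mathcal G(r,\cdot)\spr_Z,\qquad
\mathcal G(r,s):=\frac{4\pi G}{2\ell+1}\,\frac{\min(r,s)^\ell}{\max(r,s)^{\ell+1}}.
\end{align}
Restricting to $(0,R)$, we define
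\begin{align*}
\Gamma\colon Z\to X,\quad\Gamma\phi:=\nabla\phi,\qquad\qquad K\colon Z\to Y,\quad K\phi:=\phi/c.
\end{align*}
The operator $\Gamma$ is bounded because $\rho$ is bounded.

\begin{lemma}\label{lem:K}
The operator $K$ is compact, and
\begin{align}\label{eq:Gammastar}
\Gamma^*\xi=K^*(\mu J\xi-T\xi)\qquad\text{for all }\xi\in D.
\end{align}
\end{lemma}
\begin{proof}
We have $\sup_{(R/2,R)}|\phi|\lesssim\|\phi\|_Z$. Therefore the intervals $(0,\delta)$ and $(R-\delta,R)$ contribute
at most a constant times $(\delta^2+\delta^\nu)\|\phi\|_Z^2$ to $\|K\phi\|^2$. On $(\delta,R-\delta)$ Rellich's theorem
applies. So $K$ is compact. For $\xi\in C_0^\infty(0,R)^2$ we integrate by parts and obtain
\begin{align*}
\spl\nabla\phi,\xi\spr=-\spl\phi,\div\xi+\rho'a/\rho\spr=\spl K\phi,\mu J\xi-T\xi\spr.
\end{align*}
By Lemma~\ref{lem:density} the outer terms agree for all $\xi\in D$.
\end{proof}

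\subsection{A counting lemma}
We recall Weyl's law for regular Sturm--Liouville problems with an indefinite weight \cite{AtkinsonMingarelli}. Let
$I$ be a compact interval, let $p>0$ be continuous on $I$, and let $m\in L^\infty(I)$ be real. Then the number of
Dirichlet eigenvalues of $-(pu')'=\Lambda mu$ in $(0,\Lambda_0)$ is
\begin{align}\label{eq:regular}
\frac{\sqrt{\Lambda_0}}\pi\int_I\sqrt{m_+/p}\dd r+o(\sqrt{\Lambda_0}),\qquad\Lambda_0\to\infty.
\end{align}
We need the following version with two singular endpoints.

\begin{lemma}\label{lem:count}
Let $p$ be continuous on $(0,R)$ with $p\asymp r^\alpha(R-r)^\beta$, where $\alpha>-1$ and $\beta\neq0$. Let $m$ be
real and measurable with $|m|\lesssim p/(R-r)$. Let $H^1_c\subset\mathcal D\subset H^1_{\mathrm{loc}}(0,R)$ be a
vector space and
\begin{align*}
\mathfrak n(u):=\int_0^R\big(p|u'+p_1u|^2+p_0|u|^2\big)\dd r,
\end{align*}
where $p_1$ and $p_0>0$ are continuous on $(0,R)$. Suppose that all $u\in\mathcal D$ satisfy
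\begin{align*}
\int_0^Rp|u'|^2\dd r\lesssim\mathfrak n(u)<\infty\qquad\text{and}\qquad\int_0^R\frac{p|u|^2}{R-r}\dd r<\infty.
\end{align*}
For $\sigma>0$ let $n(\sigma)$ be the maximal dimension of a subspace of $\mathcal D$ whose non-zero elements satisfy
\begin{align}\label{eq:countineq}
\int_0^Rm|u|^2\dd r>\sigma\,\mathfrak n(u).
\end{align}
Then $n(\sigma)$ is finite, and $\sqrt\sigma\,n(\sigma)\to\pi^{-1}\int_0^R\sqrt{m_+/p}\dd r$ as $\sigma\to0$.
\end{lemma}
\begin{proof}
\textit{Step 1.}\quad
Let $I_\delta:=[\delta,R-\delta]$ and define $n_\delta(\sigma)$ like $n(\sigma)$, with $H^1_0(I_\delta)$ in place of
$\mathcal D$. Clearly $n_\delta\leq n$. On $H^1_0(I_\delta)$ the forms $\mathfrak n(u)$ and $\int p|u'|^2$ differ by a
compact form. So their ratio is arbitrarily close to one on suitable subspaces of finite codimension, and
\eqref{eq:regular} gives $\sqrt\sigma\,n_\delta(\sigma)\to\pi^{-1}\int_{I_\delta}\sqrt{m_+/p}$.

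\textit{Step 2.}\quad
Put $t_*:=2\sqrt R$, $t:=t_*-2\sqrt{R-r}$ and $\tilde p:=p/\sqrt{R-r}$. Then
\begin{align*}
p|u'|^2\dd r=\tilde p\,|\partial_tu|^2\dd t,\qquad\frac{p|u|^2}{R-r}\dd r=\tilde p\,|u|^2\dd t,\qquad
\tilde p\asymp t^\alpha(t_*-t)^{2\beta-1}.
\end{align*}
In the variable $t$, the two components of $(0,R)\setminus I_\delta$ have length $\lesssim\sqrt\delta$. Divide each
of them into equal cells of length at most $\eta$. If $u\in\mathcal D$ vanishes at all endpoints of cells other than
$0$ and $t_*$, then on every cell
\begin{align}\label{eq:cell}
\int\tilde p\,|u|^2\dd t\lesssim\eta^2\int\tilde p\,|\partial_tu|^2\dd t.
\end{align}
Indeed, on a cell which touches neither $0$ nor $t_*$, the weight is uniformly comparable to a constant, and
\eqref{eq:cell} is Poincar\'e's inequality. On the other two cells it follows from \eqref{eq:Hardy}. For $\beta<0$
this requires $u(R-)=0$. In that case the limit exists since $\int\tilde p|\partial_tu|^2<\infty$, and it is zero since
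$\int\tilde p|u|^2<\infty$.

\textit{Step 3.}\quad
For $u$ as in Step 2 write $u=u_0+u_1$ with $u_0:=1_{I_\delta}u\in H^1_0(I_\delta)$. Take $\eta$ to be a sufficiently
small constant times $\sqrt\sigma$. Then \eqref{eq:cell} gives $\int|m||u_1|^2\leq\sigma\mathfrak n(u_1)$. So if $u$
satisfies \eqref{eq:countineq}, then $u_0$ satisfies it as well, and in particular $u_0\neq0$. Counting the imposed
conditions, we find
\begin{align*}
0\leq n(\sigma)-n_\delta(\sigma)\lesssim1+\sqrt{\delta/\sigma}.
\end{align*}
Now let first $\sigma\to0$ and then $\delta\to0$.
\end{proof}

\section{The eigenvalue problem of stellar oscillations}\label{sec:evp}
We insert $\delta p$ and $\delta\rho$ into \eqref{eq:EVPa} and obtain
\begin{align*}
\rho^{-1}(\nabla\delta p+g\,\delta\rho\,e_r)=-\rho^{-1}\nabla(\rho c^2\div\xi)+B\xi,
\end{align*}
where
\begin{align}\label{eq:B}
B\xi=\nabla(ga)-g(\div\xi)\,e_r=
\begin{pmatrix}g'-2g/r&Lg/r\\Lg/r&0\end{pmatrix}\begin{pmatrix}a\\b\end{pmatrix}.
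\end{align}
The matrix defines a bounded selfadjoint operator $B$ on $X$. The first expression in \eqref{eq:B}, together with
\eqref{eq:Gammastar} tested with $\phi=ga$, yields
\begin{align}\label{eq:Bform}
\spl B\xi,\tilde\xi\spr=\spl\mu J\xi,J\tilde\xi\spr-\spl J\xi,T\tilde\xi\spr-\spl T\xi,J\tilde\xi\spr
\end{align}
for $\xi\in C_0^\infty(0,R)^2$ and $\tilde\xi\in D$. By density \eqref{eq:Bform} holds for all $\xi,\tilde\xi\in D$.

The weak form of \eqref{eq:EVPb} is $\delta\Phi=-\Gamma^*\xi$. For a selfadjoint operator $\Theta$ on $Z$ with
$0\leq\Theta\leq1$ we define
\begin{align*}
A_\Theta:=T^*T+B-\Gamma\Theta\Gamma^*,\qquad\dom A_\Theta:=\dom T^*T.
\end{align*}
The operator of problem \eqref{eq:EVP} is $A:=A_1$, and the operator of the Cowling approximation is $A_0$. Each
$A_\Theta$ is selfadjoint, and
\begin{align}\label{eq:f}
\|A_\Theta-T^*T\|\leq f:=\|B\|+\|\Gamma\|^2.
\end{align}
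Its quadratic form $q_\Theta$ has the domain $D$. For smooth coefficients, Lemma~\ref{lem:density} shows that $A$ is
the Friedrichs realization, which is the one used in \cite{Makino}.

We split $X$ into the divergence-free fields and their orthogonal complement,
\begin{align*}
X=V\oplus W,\qquad V:=\ker T,\qquad W:=V^\perp.
\end{align*}
The space $V$ consists of all $v=(a,(ra'+2a)/L)$ with $a\in H^1_{\mathrm{loc}}(0,R)$ and
\begin{align}\label{eq:Vnorm}
\|v\|^2=\int_0^R\rho r^2\big(|a|^2+L^{-2}|ra'+2a|^2\big)\dd r<\infty.
\end{align}

\begin{lemma}\label{lem:V}
Let $h$ be real and measurable with $|h|\lesssim g^2/c^2$. Let $n(\sigma;h)$ be the maximal dimension of a subspace of
$V$ whose non-zero elements $v=(a,b)$ satisfy $\spl ha,a\spr>\sigma\|v\|^2$. Then
\begin{align*}
\lim_{\sigma\to0+}\sqrt\sigma\,n(\sigma;h)=\frac L\pi\int_0^R\frac{\sqrt{h_+}}r\dd r<\infty.
\end{align*}
Moreover, $J|_V\colon V\to Y$ is compact.
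\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:count} with $p=\rho r^4/L^2$, $m=\rho r^2h$ and $\mathfrak n$ given by \eqref{eq:Vnorm}. The
condition $\int p|a|^2/(R-r)<\infty$ holds by Lemma~\ref{lem:density}. For $h=g^2/c^2$ we have
$\spl ha,a\spr=\|Jv\|^2$, and the finiteness of all $n(\sigma;h)$ means that $J|_V$ is compact.
\end{proof}

\begin{lemma}\label{lem:W}
The space $W$ has an orthonormal basis $(w_j)_{j\geq1}$ with $T^*Tw_j=\alpha_jw_j$ and
$0<\alpha_1\leq\alpha_2\leq\dots$. The vectors $\alpha_j^{-1/2}Tw_j$ form an orthonormal basis of $Y$, and
\begin{align*}
\#\{j\colon\alpha_j<\Lambda\}\sim\frac{\sqrt\Lambda}\pi\int_0^R\frac{\dd r}c,\qquad\Lambda\to\infty.
\end{align*}
\end{lemma}
\begin{proof}
Let $z\in\dom T^*$ and $y:=\rho cz$. Testing with $C_0^\infty(0,R)^2$ shows that $y\in H^1_{\mathrm{loc}}(0,R)$ and
$T^*z=-\rho^{-1}\nabla y$. Every $y\in H^1_c$ arises in this way. We have
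\begin{align*}
\|T^*z\|^2=\int_0^R\frac{r^2|y'|^2+L^2|y|^2}\rho\dd r,\qquad\|z\|^2=\int_0^R\frac{r^2|y|^2}{\rho c^2}\dd r.
\end{align*}
Thus $T^*$ is injective. By Lemma~\ref{lem:count} with $p=r^2/\rho$ and $m=p/c^2$, the operator $TT^*$ has discrete
spectrum $(\alpha_j)$ with the stated asymptotics. If $(z_j)$ is a corresponding orthonormal basis of $Y$, we take
$w_j:=\alpha_j^{-1/2}T^*z_j$.
\end{proof}

For $k\geq1$ let $V_k:=V\oplus\spn\{w_1,\dots,w_k\}$ and $W_k:=V_k^\perp$. These spaces reduce $T^*T$. With respect to
$X=V_k\oplus W_k$ we therefore have
\begin{align*}
A_\Theta=\begin{pmatrix}A_{11}&A_{21}^*\\A_{21}&A_{22}\end{pmatrix},
\end{align*}
where $A_{11}$ and $A_{21}$ are bounded, and $A_{22}\geq\alpha_k-f$ has compact resolvent. For $\lambda<\alpha_k-f$
let
\begin{align*}
S_k(\lambda):=A_{11}-A_{21}^*(A_{22}-\lambda)^{-1}A_{21}.
\end{align*}
Then $S_k(\lambda)-\lambda$ is the Schur complement of $A_\Theta-\lambda$. The two operators have kernels of the same
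dimension, and one is Fredholm if and only if the other is. The function $S_k(\cdot)$ is norm continuous and
non-increasing. Completing the square gives
\begin{align}\label{eq:Schurmin}
\spl S_k(\lambda)v,v\spr=\min_{w\in W_k\cap D}\big(q_\Theta(v+w)-\lambda\|w\|^2\big),\qquad v\in V_k.
\end{align}

\begin{theorem}\label{thm:basic}
The operators $S_k(\lambda)$ are compact, and $\sigma_{\mathrm{ess}}(A_\Theta)=\{0\}$. In particular, $X$ has an
orthonormal basis of eigenvectors of $A_\Theta$.
\end{theorem}
\begin{proof}
By \eqref{eq:Bform} and \eqref{eq:Gammastar}, the compression of $A_\Theta$ to $V$ is
\begin{align*}
(J|_V)^*(\mu-\mu K\Theta K^*\mu)J|_V.
\end{align*}
It is compact by Lemma~\ref{lem:V}. Since $V$ has finite codimension in $V_k$, also $A_{11}$ is compact, and hence so
is $S_k(\lambda)$. Given $\lambda\in\setR$, choose $k$ with $\lambda<\alpha_k-f$. As $\dim V_k=\infty$, the operator
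$S_k(\lambda)-\lambda$ is Fredholm exactly when $\lambda\neq0$. The last claim holds for every selfadjoint operator
with countable spectrum.
\end{proof}

For polytropic models the essential spectrum has been analyzed before, see \cite{BeyerSchmidt,ILLT,IST}.

\section{The spectrum near zero}\label{sec:zero}
We first show that, up to small errors, the Schur complement is given by the buoyancy form $\spl N^2a,a\spr$. Then we
count the eigenvalues of $A_\Theta$ as fixed points of the eigenvalue curves of $S_k(\cdot)$. Fixed point arguments of
this kind appear in \cite{CakoniHaddar} and, for Schur complements, in \cite{Halla}.

\subsection{The leading part of the Schur complement}
Let $1_\delta$ denote the indicator function of $(R-\delta,R)$.

\begin{lemma}\label{lem:Schur}
For every $\varepsilon\in(0,1)$ there is $M_\varepsilon>0$ with the following property. For every $\delta\in(0,R)$
there are an index $k$ with $\alpha_k>f+1$ and a subspace $V'\subset V$ of finite codimension such that
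\begin{align*}
\big|\spl S_k(\lambda)v,v\spr-\spl N^2a,a\spr\big|\leq\varepsilon\|Jv\|^2+M_\varepsilon\|1_\delta Jv\|^2
\end{align*}
for all $v=(a,b)\in V'$ and $\lambda\in[-1,1]$.
\end{lemma}
\begin{proof}
\textit{Step 1.}\quad
Let $v=(a,b)\in V$ and $w\in W_k\cap D$. By \eqref{eq:mu} we have $\spl(\mu-1)Jv,Jv\spr=\spl N^2a,a\spr$. Hence
\eqref{eq:Bform} and $Tv=0$ give
\begin{align}\label{eq:square}
q_\Theta(v+w)-\lambda\|w\|^2=\spl N^2a,a\spr+\|Tw-Jv\|^2+\mathcal R,
\end{align}
where
\begin{align*}
\mathcal R:=2\Re\spl\mu Jv,Jw\spr+\spl(B-\lambda)w,w\spr-\spl\Theta\Gamma^*(v+w),\Gamma^*(v+w)\spr_Z.
\end{align*}

\textit{Step 2.}\quad
We split the first term of $\mathcal R$ at $r=R-\delta$. On $(R-\delta,R)$ we use
$\|Jw\|\lesssim\|w\|_D\lesssim\|Tw\|$. On $(0,R-\delta)$ the function $g/c$ is bounded. This gives
\begin{align*}
|\mathcal R|\leq c_1\|1_\delta Jv\|\,\|Tw\|+c_\delta\|Jv\|\,\|w\|+c_1\|w\|^2+2\|\Gamma^*v\|_Z^2,
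\end{align*}
where $c_1$ is independent of $\delta$ and $k$, and $c_\delta$ is independent of $k$. With
$M_\varepsilon:=2c_1^2/\varepsilon$, the first term is at most
$\frac\varepsilon8\|Tw\|^2+M_\varepsilon\|1_\delta Jv\|^2$. Since $\|w\|^2\leq\alpha_k^{-1}\|Tw\|^2$, we can fix $k$
so large that $\alpha_k>f+1$ and that the next two terms add up to at most $\frac\varepsilon8(\|Tw\|^2+\|Jv\|^2)$.

By Lemma~\ref{lem:K} we have $\Gamma^*v=K^*\mu Jv$, and $K^*\mu$ is compact. So there is a subspace $Y'\subset Y$ of
finite codimension such that $2\|\Gamma^*v\|_Z^2\leq\frac\varepsilon8\|Jv\|^2$ whenever $Jv\in Y'$. We may assume
that $Y'$ is orthogonal to $Tw_1,\dots,Tw_k$. Let $V':=\{v\in V\colon Jv\in Y'\}$. Using
$\|Tw\|^2\leq2\|Tw-Jv\|^2+2\|Jv\|^2$, we obtain for $v\in V'$
\begin{align}\label{eq:R}
|\mathcal R|\leq\tfrac12\|Tw-Jv\|^2+\varepsilon\|Jv\|^2+M_\varepsilon\|1_\delta Jv\|^2.
\end{align}

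\textit{Step 3.}\quad
The lower bound for $\spl S_k(\lambda)v,v\spr$ follows from \eqref{eq:Schurmin}, \eqref{eq:square} and \eqref{eq:R}.
For the upper bound we insert into \eqref{eq:Schurmin} the element $w\in W_k\cap D$ with $Tw=Jv$. It exists by
Lemma~\ref{lem:W} and the choice of $Y'$.
\end{proof}

\subsection{Stable and unstable gravity modes}
For $\sigma\in(0,1)$ let $\mathcal N_\pm(\sigma)$ be the number of eigenvalues $\lambda$ of $A_\Theta$ with
$\sigma<\pm\lambda\leq1$.

\begin{theorem}\label{thm:gmodes}
For every $\Theta$, and in particular for $A$ and $A_0$,
\begin{align*}
\lim_{\sigma\to0+}\sqrt\sigma\,\mathcal N_\pm(\sigma)=\frac L\pi\int_0^R\frac{\sqrt{(N^2)_\pm}}r\dd r<\infty.
\end{align*}
\end{theorem}
\begin{proof}
Fix $\varepsilon$ and $\delta$, and take $k$ and $V'$ from Lemma~\ref{lem:Schur}. For $|\lambda|\leq1$ let
$\tau_1^\pm(\lambda)\geq\tau_2^\pm(\lambda)\geq\dots$ be the positive eigenvalues of $\pm S_k(\lambda)$, continued by
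zeros if there are only finitely many. By the min-max principle these functions are continuous, $\tau_n^+$ is
non-increasing and $\tau_n^-$ is non-decreasing. So for both signs the functions
\begin{align*}
F_n^\pm(s):=\tau_n^\pm(\pm s)-s,\qquad s\in(0,1],
\end{align*}
are continuous and strictly decreasing. The multiplicity of $\pm s$ as an eigenvalue of $A_\Theta$ is the number of
indices $n$ with $F_n^\pm(s)=0$. The function $F_n^\pm$ has a zero in $(\sigma,1]$ if and only if
$F_n^\pm(\sigma)>0\geq F_n^\pm(1)$, and this zero is unique. Therefore
\begin{align*}
\mathcal N_\pm(\sigma)=\#\{n\colon\tau_n^\pm(\pm\sigma)>\sigma\}-\#\{n\colon\tau_n^\pm(\pm1)>1\}.
\end{align*}
The last term is finite and independent of $\sigma$. Put $h_{\varepsilon,\delta}:=(\varepsilon+M_\varepsilon1_\delta)
g^2/c^2$. Since $V'$ has finite codimension in $V_k$, Lemma~\ref{lem:Schur} and the min-max principle give
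\begin{align*}
n(\sigma;\pm N^2-h_{\varepsilon,\delta})-O(1)\leq\mathcal N_\pm(\sigma)\leq
n(\sigma;\pm N^2+h_{\varepsilon,\delta})+O(1)
\end{align*}
as $\sigma\to0$. By Lemma~\ref{lem:V}, the upper and the lower limit of $\sqrt\sigma\,\mathcal N_\pm(\sigma)$ differ
from the claimed value by at most
\begin{align*}
\frac L\pi\int_0^R\frac{\sqrt{h_{\varepsilon,\delta}}}r\dd r\lesssim\sqrt\varepsilon+\sqrt{M_\varepsilon\delta}.
\end{align*}
We let first $\delta\to0$ and then $\varepsilon\to0$.
\end{proof}

\section{The spectrum near infinity}\label{sec:infinity}
At high frequencies the bound \eqref{eq:f} is sufficient.

\begin{theorem}\label{thm:pmodes}
The operator $A_\Theta$ has no spectrum in $(-\infty,-f)$. The number of its eigenvalues in $(1,\Lambda]$ is
asymptotic to $\pi^{-1}\sqrt\Lambda\int_0^Rc^{-1}\dd r$ as $\Lambda\to\infty$.
\end{theorem}
\begin{proof}
The first claim follows from \eqref{eq:f}. Let $d(I)$ and $d_0(I)$ be the dimensions of the spectral subspaces of
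$A_\Theta$ and of $T^*T$ for an interval $I$. On the spectral subspace of $A_\Theta$ for $[x-s,x+s]$ we have
$\|(T^*T-x)\xi\|\leq(s+f)\|\xi\|$. Hence $d([x-s,x+s])\leq d_0([x-s-f,x+s+f])$, and the same holds with $d$ and $d_0$
exchanged. For large $\Lambda$ it follows that
\begin{align*}
d_0([2f+1,\Lambda-f])\leq d([f+1,\Lambda])\leq d_0([1,\Lambda+f]).
\end{align*}
Lemma~\ref{lem:W} and Theorem~\ref{thm:basic} complete the proof.
\end{proof}

\section{Comparison with the Cowling approximation}\label{sec:cowling}
The difference $A_0-A=\Gamma\Gamma^*$ is bounded, but this says nothing about eigenvalues close to zero. We show that
the difference of the inverses is bounded as well, and we estimate its norm.

\subsection{The difference of the inverse operators}
We define $U\colon Z\to V$ by
\begin{align*}
U\phi:=\Big(a,\frac{ra'+2a}L\Big),\qquad a:=\frac\phi g.
\end{align*}
Up to sign, this is the displacement known as the equilibrium tide of the potential $\phi$ \cite{Zahn}. The operator
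$U$ is bounded, because $|U\phi|\lesssim|\nabla\phi|$ on $(0,R)$. Since $TU=0$, we have $\ran U\subset\dom A_0$, and
\eqref{eq:B} gives
\begin{align}\label{eq:tide}
A_0U=\Gamma,\qquad\text{and hence}\qquad U^*A_0\xi=\Gamma^*\xi\quad\text{for }\xi\in\dom A_0.
\end{align}
Let $H:=\Gamma^*U$ and $C:=1-H$. From $JU=K$ and Lemma~\ref{lem:K} we see that $H=K^*\mu K$ is compact and
selfadjoint, with
\begin{align}\label{eq:H}
\spl H\phi,\psi\spr_Z=-\int_0^R\frac{\rho'}g\,\phi\,\overline\psi\,r^2\dd r.
\end{align}
The next lemma is the variational form of Clairaut's classical equation. Positivity statements of this type underlie
the proofs of Schwarzschild's stability criterion, cf.\ \cite{Lebovitz} and \cite{JangMakino}.

\begin{lemma}\label{lem:Clairaut}
For $\phi\in Z$ and $a:=\phi/g$ on $(0,\infty)$,
\begin{align}\label{eq:Clairaut}
\spl C\phi,\phi\spr_Z=\frac1{4\pi G}\int_0^\infty g^2\big(r^2|a'|^2+(L^2-2)|a|^2\big)\dd r.
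\end{align}
For $\ell\geq2$ the operator $C$ is positive and invertible. For $\ell=1$ we have $C\geq0$ and $\ker C=\spn\{g\}$.
\end{lemma}
\begin{proof}
Both sides are continuous on $Z$, because $rg'/g$ is bounded. So we may assume that $\phi$ has compact support. We
have $(r^2g')'=2g+4\pi G\rho'r^2$ on $(0,\infty)$. Integration by parts gives
\begin{align*}
\int_0^\infty r^2|\phi'|^2\dd r=\int_0^\infty\big(r^2g^2|a'|^2-2g^2|a|^2-4\pi G\rho'gr^2|a|^2\big)\dd r.
\end{align*}
Together with \eqref{eq:H} this is \eqref{eq:Clairaut}. The other claims follow since $H$ is compact and $g\in Z$.
\end{proof}

Let $P$ be the orthogonal projection onto $X_0:=(\ker A_0)^\perp$. If $\ker A_\Theta=\ker A_0$, we write
$A_\Theta^{-1}$ for the inverse of the part of $A_\Theta$ in $X_0$. It is a selfadjoint operator in $X_0$ with domain
$\ran A_\Theta$, and it is in general unbounded. We call $\Theta$ \emph{admissible} if $\Theta$ is invertible and
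$C_\Theta:=\Theta^{-1}-H$ is positive and invertible. By Lemma~\ref{lem:Clairaut}, $\Theta=1$ is admissible for
$\ell\geq2$.

\begin{lemma}\label{lem:inverse}
Let $\Theta$ be admissible. Then $A_\Theta$ and $A_0$ have the same range and the same kernel, and
\begin{align*}
A_\Theta^{-1}=A_0^{-1}+E_\Theta,\qquad E_\Theta:=PUC_\Theta^{-1}U^*|_{X_0}.
\end{align*}
The operator $E_\Theta$ is bounded and non-negative.
\end{lemma}
\begin{proof}
By \eqref{eq:tide} we have $A_\Theta U=\Gamma(1-\Theta H)=\Gamma\Theta C_\Theta$. For $\xi\in\dom A_0$ it follows that
\begin{align*}
A_\Theta\big(\xi+UC_\Theta^{-1}U^*A_0\xi\big)&=A_\Theta\xi+\Gamma\Theta\Gamma^*\xi=A_0\xi,\\
A_0\big(\xi-U\Theta\Gamma^*\xi\big)&=A_\Theta\xi.
\end{align*}
So the ranges agree, and by selfadjointness the kernels agree. The first identity with $\xi\in X_0$ gives the formula
for the inverse.
\end{proof}

\begin{lemma}\label{lem:pairing}
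Let $\Theta$ be admissible. There is a bijection $\lambda^C\mapsto\lambda$ from the non-zero eigenvalues of $A_0$ onto
the non-zero eigenvalues of $A_\Theta$ which preserves order and sign and satisfies
\begin{align*}
|\lambda-\lambda^C|\lesssim1,\qquad0\leq\frac1\lambda-\frac1{\lambda^C}\leq\|E_\Theta\|.
\end{align*}
If moreover $A_0\geq0$ and $E_\Theta\leq sA_0^{-1}$ on $\ran A_0$ for some $s>0$, then
$\lambda\leq\lambda^C\leq(1+s)\lambda$.
\end{lemma}
\begin{proof}
For $t\in[0,1]$ let $\Theta_t:=t\big(t\Theta^{-1}+(1-t)C_\Theta\big)^{-1}$. This family is analytic near $[0,1]$,
with $\Theta_0=0$ and $\Theta_1=\Theta$. For $t>0$ we have $\Theta_t^{-1}\geq\Theta^{-1}\geq1$ and
$C_{\Theta_t}=C_\Theta/t$. So $A(t):=A_{\Theta_t}$ has the essential spectrum $\{0\}$, and Lemma~\ref{lem:inverse}
gives
\begin{align*}
A(t)^{-1}=A_0^{-1}+tE_\Theta.
\end{align*}
Let $\lambda_0\neq0$ be an eigenvalue of $A(t_0)$ of multiplicity $d$. By analytic perturbation theory
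\cite[Chapter~VII, \S3]{Kato}, the spectrum of $A(t)$ near $\lambda_0$ consists, for $t$ near $t_0$, of $d$ analytic
branches $\lambda(t)$ with normalized eigenvectors $\psi(t)\in X_0$. They satisfy
\begin{align}\label{eq:derivatives}
|\lambda'(t)|\leq\|A'(t)\|\lesssim1,\qquad(1/\lambda)'(t)=\spl E_\Theta\psi(t),\psi(t)\spr\in[0,\|E_\Theta\|].
\end{align}
We arrange the $d$ values in increasing order for each $t$. The resulting branches are continuous and piecewise
analytic, and \eqref{eq:derivatives} holds on each piece. By \eqref{eq:derivatives} a branch stays in a compact subset
of $\setR\setminus\{0\}$ and has limits at the ends of its interval of definition. These limits lie in the spectrum,
so they are again isolated eigenvalues. Hence every ordered branch extends uniquely to all of $[0,1]$, from any
starting time. The map $\lambda(0)\mapsto\lambda(1)$ is the required bijection, and integration of
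\eqref{eq:derivatives} gives the two estimates.

Under the additional hypothesis all branches are positive, and
\begin{align*}
1/\lambda=\spl A_0^{-1}\psi,\psi\spr+t\spl E_\Theta\psi,\psi\spr\geq(s^{-1}+t)\,(1/\lambda)'.
\end{align*}
Integration over $[0,1]$ yields $\lambda(0)/\lambda(1)\leq1+s$.
\end{proof}

\subsection{Bounds which are independent of the stellar model}
\begin{lemma}\label{lem:tidebound}
Let $\ell\geq2$ and let Assumption~\ref{ass:mean} hold. Then
\begin{align*}
\|U\phi\|^2\leq\kappa_\ell\,\omega_*^{-2}\spl C\phi,\phi\spr_Z\qquad\text{for all }\phi\in Z.
\end{align*}
\end{lemma}
\begin{proof}
We may assume that $\phi=ga$ has compact support in $(0,\infty)$. Put
\begin{align*}
u:=\bar\rho/\bar\rho(R),\qquad e:=r^4|a'|^2+(L^2-2)r^2|a|^2,\qquad y:=r^3|a|^2.
\end{align*}
The function $u$ is non-increasing, and $u=(R/r)^3$ for $r\geq R$. We have $L^2r^2|U\phi|^2=e+2y'$ and
$\rho\leq\bar\rho$. With \eqref{eq:Clairaut} this gives
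\begin{align}\label{eq:two}
\spl C\phi,\phi\spr_Z=\frac{\omega_*^2\bar\rho(R)}3\int_0^\infty u^2e\dd r,\qquad
\|U\phi\|^2\leq\frac{\bar\rho(R)}{L^2}\,\mathcal I,
\end{align}
where $\mathcal I:=\int_0^Ru(e+2y')\dd r$. Since $L^2-2=(\ell-1)(\ell+2)$,
\begin{align*}
e&=r^2|ra'-(\ell-1)a|^2+(\ell-1)y',\\
r^{-6}e&=r^{-4}|ra'+(\ell-1)a|^2-(\ell-1)(r^{-6}y)'.
\end{align*}
We integrate these identities and obtain
\begin{align}\label{eq:trace}
(\ell-1)y(s)\leq\int_0^se\dd r\quad(s>0),\qquad(\ell-1)y(R)\leq\int_R^\infty u^2e\dd r.
\end{align}
Integration by parts, $u'\leq0$ and the first inequality in \eqref{eq:trace} show that
\begin{align*}
\mathcal I=\int_0^Rue\dd r-2\int_0^Ru'y\dd r+2y(R)\leq\int_0^R\Big(u+\frac{2(u-1)}{\ell-1}\Big)e\dd r+2y(R).
\end{align*}
Let $\ell\geq3$. Then the bracket is at most $2u-1\leq u^2$, and $2\leq\ell-1$. So \eqref{eq:trace} gives
$\mathcal I\leq\int_0^\infty u^2e$.

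Let $\ell=2$. Then \eqref{eq:trace} gives $2y(R)\leq\frac12\int_0^Re+\frac32\int_R^\infty u^2e$. Since
$3u-\frac32\leq\frac32u^2$, we get $\mathcal I\leq\frac32\int_0^\infty u^2e$. In both cases the claim follows from
\eqref{eq:two}.
\end{proof}

\begin{lemma}\label{lem:relative}
Let $\ell\geq2$ and $N^2\geq0$. Then $A_0\geq0$ and $E_1\leq\frac3{2\ell-2}A_0^{-1}$ on $\ran A_0$.
\end{lemma}
\begin{proof}
By \eqref{eq:Bform} and \eqref{eq:mu} we have $q_0(\xi)=\|T\xi-J\xi\|^2+\spl N^2a,a\spr\geq0$.

We show that $H\leq\vartheta:=3/(2\ell+1)$. The hypothesis implies $\rho'<0$. By \eqref{eq:kernel} and \eqref{eq:H},
$H$ acts as the integral operator with the positive symmetric kernel $\mathcal G$ with respect to the measure
$-\rho'g^{-1}s^2\dd s$ on $(0,R)$. We apply this integral operator to $gs^{\ell-1}$. At $r\in(0,R)$ the result is
\begin{multline*}
\frac{4\pi G}{2\ell+1}\Big(r^{-\ell-1}\int_0^r(-\rho')s^{2\ell+1}\dd s+r^\ell\rho(r)\Big)\\
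\leq\frac{4\pi G\,r^\ell}{2\ell+1}\Big(r^{-3}\int_0^r(-\rho')s^3\dd s+\rho(r)\Big)
=\frac{4\pi G\,r^\ell\bar\rho}{2\ell+1}=\vartheta\,gr^{\ell-1}.
\end{multline*}
By Schur's test its norm in $L^2$ of that measure is at most $\vartheta$. An eigenfunction of $H$ with non-zero
eigenvalue restricts to a non-zero element of this $L^2$-space. Hence $H\leq\vartheta$ and $C\geq1-\vartheta$.

Let $\xi\in\dom A_0$. The Cauchy--Schwarz inequality for $q_0$ and \eqref{eq:tide} give
\begin{align*}
|\spl\Gamma^*\xi,\phi\spr_Z|^2=|\spl A_0\xi,U\phi\spr|^2\leq q_0(\xi)\spl H\phi,\phi\spr_Z
\leq\vartheta\,q_0(\xi)\|\phi\|_Z^2.
\end{align*}
For $\psi:=A_0\xi$ we conclude that
\begin{align*}
\spl E_1\psi,\psi\spr=\spl C^{-1}\Gamma^*\xi,\Gamma^*\xi\spr_Z\leq\frac\vartheta{1-\vartheta}\,q_0(\xi)
=\frac3{2\ell-2}\spl A_0^{-1}\psi,\psi\spr,
\end{align*}
as claimed.
\end{proof}

\begin{theorem}\label{thm:cowling}
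Let $\ell\geq2$. There is a bijection $\lambda^C\mapsto\lambda$ between the non-zero eigenvalues of $A_0$ and those of
$A$ which preserves order and sign, and for which $\lambda^C-\lambda$ and $1/\lambda-1/\lambda^C$ are non-negative and
bounded. If Assumption~\ref{ass:mean} holds, then
\begin{align}\label{eq:operator}
0\leq A^{-1}-A_0^{-1}\leq\kappa_\ell\,\frac{R^3}{GM},
\end{align}
and every pair satisfies \eqref{eq:universal}. If $N^2\geq0$, every pair satisfies \eqref{eq:ratio}.
\end{theorem}
\begin{proof}
Apply Lemmas~\ref{lem:inverse} and~\ref{lem:pairing} with $\Theta=1$. Under Assumption~\ref{ass:mean},
Lemma~\ref{lem:tidebound} gives $\|E_1\|\leq\|UC^{-1/2}\|^2\leq\kappa_\ell\omega_*^{-2}$. For $N^2\geq0$,
Lemma~\ref{lem:relative} allows the choice $1+s=(2\ell+1)/(2\ell-2)$.
\end{proof}

\subsection{Dipole modes}
For $\ell=1$ the translation $\xi_0:=(1,\sqrt2)$ of the whole star has frequency zero in the full problem, but not in
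the Cowling approximation. The latter therefore has one superfluous eigenvalue.

\begin{theorem}\label{thm:dipole}
Let $\ell=1$. After one suitable positive eigenvalue of $A_0$ is discarded, the first assertion of
Theorem~\ref{thm:cowling} remains true.
\end{theorem}
\begin{proof}
Choose $\phi_0\in Z$ with $\phi_0(r)=r$ on $(0,R)$. Then $\Gamma\phi_0=\xi_0=Ug$, and $A\xi_0=\Gamma Cg=0$. Define
$\Theta$ by $\Theta^{-1}:=1+\spl\cdot,\phi_0\spr_Z\,\phi_0$. Then
$C_\Theta=C+\spl\cdot,\phi_0\spr_Z\,\phi_0$ is non-negative and differs from the identity by a compact operator. It is
injective, because $\ker C=\spn\{g\}$ and
\begin{align*}
\spl g,\phi_0\spr_Z=\spl Hg,\phi_0\spr_Z=\spl Ug,\Gamma\phi_0\spr=\|\xi_0\|^2\neq0.
\end{align*}
So $\Theta$ is admissible. Moreover,
\begin{align*}
A_\Theta=A+(1+\|\phi_0\|_Z^2)^{-1}\spl\cdot,\xi_0\spr\,\xi_0.
\end{align*}
Hence the non-zero eigenvalues of $A_\Theta$ are those of $A$ together with one further positive eigenvalue. We apply
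Lemma~\ref{lem:pairing} and discard the partner of this eigenvalue.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Main result}
For an eigenvalue $\lambda\neq0$ we put $\Pi:=2\pi|\lambda|^{-1/2}$. For $\lambda>0$ this is the period of the mode.

\begin{proposition}\label{prop:main}
Let Assumption~\ref{ass:star} hold and let $\ell\geq1$. The operator $A$ of problem \eqref{eq:EVP} has the following
properties.
\begin{enumerate}[(i)]
\item It is bounded below, $\sigma_{\mathrm{ess}}(A)=\{0\}$, and its eigenvectors are complete in $X$.
\item Its eigenvalues in $(1,\infty)$, in increasing order, form an infinite sequence with
\begin{align*}
\sqrt{\lambda_n}\sim\pi n\Big(\int_0^R\frac{\dd r}c\Big)^{-1}.
\end{align*}
\item If $\pm N^2>0$ on a set of positive measure, its eigenvalues with $0<\pm\lambda\leq1$, ordered by decreasing
modulus, form an infinite sequence with
\begin{align*}
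\Pi_n\sim\frac{2\pi^2n}L\Big(\int_0^R\frac{\sqrt{(N^2)_\pm}}r\dd r\Big)^{-1}.
\end{align*}
\item Pair the eigenvalues with those of the Cowling approximation as in Theorems~\ref{thm:cowling}
and~\ref{thm:dipole}. Then $\sqrt{\lambda_n}-\sqrt{\lambda_n^C}=O(1/n)$ in \textup{(ii)}, and
$\Pi_n-\Pi_n^C=O(1/n)$ in \textup{(iii)}.
\item Let $\ell\geq2$. Under Assumption~\ref{ass:mean} all pairs satisfy \eqref{eq:universal}. If $N^2\geq0$, all
pairs satisfy \eqref{eq:ratio}.
\end{enumerate}
\end{proposition}
\begin{proof}
Statements (i)--(iii) follow from Theorems~\ref{thm:basic}, \ref{thm:pmodes} and~\ref{thm:gmodes}. By
Theorems~\ref{thm:cowling} and~\ref{thm:dipole} the differences $\lambda-\lambda^C$ and $\Pi^2-(\Pi^C)^2$ are
bounded. Together with (ii) and (iii) this gives (iv). Statement (v) is part of Theorem~\ref{thm:cowling}.
\end{proof}

\subsection{On the assumptions}
The admissible equilibria of \cite{Makino}, with adiabatic exponent $\gamma$, satisfy Assumption~\ref{ass:star} with
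$\nu=1/(\gamma-1)$. A Lane--Emden polytrope of index $\nu\in(0,5)$ satisfies it for every measurable adiabatic
exponent which lies between two positive constants. In both cases $\rho'\leq0$, so Assumption~\ref{ass:mean} holds too.
The function $N^2$ may jump, vanish on intervals and change sign infinitely often.

Statement (iii) determines the mean spacing of the periods. We do not assert that the individual spacings
$\Pi_{n+1}-\Pi_n$ converge. By (iv), however, they differ from the spacings in the Cowling approximation by $O(1/n)$.
Thus every expansion of the periods up to an error $o(1)$ which holds for the second order problem also holds for the
full problem, up to a fixed shift of the index.

\subsection{On the constants}
For no $\ell\geq2$ can the constant $\kappa_\ell$ in \eqref{eq:operator} be lowered. To see this, take
$\rho_j=(1-r^2/R^2)^{1/j}$ and $c_j^2=t_j(R-r)$. For all but countably many $t_j>0$ we have $N^2\neq0$ almost
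everywhere, and then $A_0$ is injective. Indeed, let $A_0\xi=0$. The second component of this equation gives
$\delta p=0$, and \eqref{eq:tide} gives $\Gamma^*\xi=0$, that is $\delta\rho=0$. Since
$\delta\rho=\delta p/c^2+\rho N^2a/g$, we get $a=0$ and then $b=0$. Hence $P=1$ and
\begin{align*}
\|E_1\|=\sup_{\phi\neq0}\frac{\|U\phi\|^2}{\spl C\phi,\phi\spr_Z}.
\end{align*}
Fix $a$, put $\phi=g_ja$ and let $j\to\infty$. In the notation of Lemma~\ref{lem:tidebound}, the quotient times
$\omega_*^2$ tends to
\begin{align*}
\frac3{L^2}\cdot\frac{\int_0^Re\dd r+2y(R)}{\int_0^Re\dd r+\int_R^\infty(R/r)^6e\dd r}.
\end{align*}
This equals $3/L^2$ for every non-zero $a\in C_0^\infty(0,R)$. For $\ell=2$ and $a=\min(r/R,R/r)$ it equals $3/4$.

The homogeneous liquid sphere is a limiting case which Assumption~\ref{ass:star} does not cover. Its Kelvin modes
\cite{LedouxWalraven} have $\lambda=\frac{2\ell(\ell-1)}{2\ell+1}\,\omega_*^2$ and $\lambda^C=\ell\,\omega_*^2$. These
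values attain the lower bound in \eqref{eq:ratio} for all $\ell\geq2$, and the upper bound in \eqref{eq:universal} for
$\ell=2$ and $\ell=3$.

\begin{thebibliography}{99}

\bibitem{AtkinsonMingarelli}
F.~V. Atkinson and A.~B. Mingarelli, \emph{Asymptotics of the number of zeros and of the eigenvalues of general
weighted Sturm--Liouville problems}, J. Reine Angew. Math. \textbf{375/376} (1987), 380--393.

\bibitem{BeyerSchmidt}
H.~R. Beyer and B.~G. Schmidt, \emph{Newtonian stellar oscillations}, Astron. Astrophys. \textbf{296} (1995),
722--726.

\bibitem{CakoniHaddar}
F.~Cakoni and H.~Haddar, \emph{On the existence of transmission eigenvalues in an inhomogeneous medium}, Appl. Anal.
\textbf{88} (2009), 475--493.

\bibitem{Cowling}
T.~G. Cowling, \emph{The non-radial oscillations of polytropic stars}, Mon. Not. R. Astron. Soc. \textbf{101} (1941),
367--375.

\bibitem{Eisenfeld}
J.~Eisenfeld, \emph{A completeness theorem for an integro-differential operator}, J. Math. Anal. Appl. \textbf{26}
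(1969), 357--375.

\bibitem{Halla}
M.~Halla, \emph{Electromagnetic Stekloff eigenvalues: existence and behavior in the selfadjoint case}, arXiv
preprint, 2019.

\bibitem{ILLT}
O.~O. Ibrogimov, H.~Langer, M.~Langer, and C.~Tretter, \emph{Essential spectrum of systems of singular differential
equations}, arXiv:1307.5896, 2013.

\bibitem{IST}
O.~O. Ibrogimov, P.~Siegl, and C.~Tretter, \emph{Analysis of the essential spectrum of singular matrix differential
operators}, J. Differential Equations \textbf{260} (2016), 3881--3926.

\bibitem{JangMakino}
J.~Jang and T.~Makino, \emph{Linearized analysis of barotropic perturbations around spherically symmetric gaseous
stars governed by the Euler--Poisson equations}, J. Math. Phys. \textbf{61} (2020), arXiv:1810.08294.

\bibitem{Kato}
T.~Kato, \emph{Perturbation theory for linear operators}, Springer, Berlin, 1995.

\bibitem{Lebovitz}
N.~R. Lebovitz, \emph{On Schwarzschild's criterion for the stability of gaseous masses}, Astrophys. J. \textbf{142}
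(1965), 229--242.

\bibitem{LedouxWalraven}
P.~Ledoux and T.~Walraven, \emph{Variable stars}, Handbuch der Physik, vol.~51, Springer, Berlin, 1958, pp.~353--604.

\bibitem{LinWangZhu}
Z.~Lin, Y.~Wang, and H.~Zhu, \emph{Stability of non-isentropic gaseous stars}, arXiv:2609.14250, 2026.

\bibitem{Makino}
T.~Makino, \emph{On linear adiabatic perturbations of spherically symmetric gaseous stars governed by the
Euler--Poisson equations}, Kyoto J. Math. \textbf{63} (2023), 353--420, arXiv:1902.03675.

\bibitem{OpicKufner}
B.~Opic and A.~Kufner, \emph{Hardy-type inequalities}, Longman, Harlow, 1990.

\bibitem{SmeyersVanHoolst}
P.~Smeyers and T.~Van~Hoolst, \emph{Linear isentropic oscillations of stars: theoretical foundations}, Springer,
Berlin, 2010.

\bibitem{Tassoul}
M.~Tassoul, \emph{Asymptotic approximations for stellar nonradial pulsations}, Astrophys. J. Suppl. Ser. \textbf{43}
(1980), 469--490.

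\bibitem{Winfield}
C.~J. Winfield, \emph{On the Cowling approximation: a verification of ansatz via methods of functional and asymptotic
analysis}, arXiv:2507.14737, 2025.

\bibitem{Zahn}
J.-P. Zahn, \emph{Les mar\'ees dans une \'etoile double serr\'ee}, Ann. Astrophys. \textbf{29} (1966), 313--330.

\end{thebibliography}
\end{document}
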